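\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\oC}{\mathcal{C}}
\newcommand{\oB}{\mathcal{B}}
\newcommand{\oF}{\mathcal{F}}
\newcommand{\oY}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\TQ}{Q^{\mathbf{L}}_{\oC_{n}}}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Homology of $E_{n}$ Ring Spectra by an Explicit Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basterra and Mandell proved that the $n$-fold bar construction of an
augmented $E_{n}$ ring spectrum computes its topological Quillen
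homology, up to a shift. We give an elementary proof. For a free
algebra the unwanted summands are spaces of boxes in $\bR^{n}$, which
we contract by a single formula. The general case follows by induction
over cells.
\end{abstract}

\maketitle

\section{Introduction}

Topological Quillen homology records the cells needed to build an
$E_{n}$ ring spectrum, and it underlies the obstruction theory for
$E_{n}$ structures and maps. It is defined as a derived functor of
indecomposables, a description that is of little help in computation.
Basterra and Mandell \cite{BM} showed how to iterate the bar
construction on an algebra over the little $n$-cubes operad $\oC_{n}$,
and they proved that the result is a model for this homology theory.
The purpose of this paper is to give a short proof of their theorem.

\begin{thm}[{\cite[1.3]{BM}}]\label{main}
Let $R$ be a commutative $S$-algebra and $A$ an augmented
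$\oC_{n}$-algebra in $R$-modules, with derived indecomposables
$\TQ(A)$. Then
\[
B^{n}A\iso R\vee \Sigma^{n}\TQ(A)
\]
in the derived category of $R$-modules, naturally in $A$.
\end{thm}

Here $B^{n}$ is the point-set construction of \cite{BM}. As in that
paper, it has the intended homotopy type when $A$ is tidy and the
multisimplicial object $B^{n}_{\bullet}A$ is proper (see Terminology
below). For other $A$ it is to be applied to a weakly equivalent
algebra with these properties, and our proof supplies one.

Several proofs of results of this kind are known. The one in \cite{BM}
reduces to free algebras and then to free $\oC_{n}$-spaces, where it
applies the group completion theorem and May's approximation theorem,
one delooping at a time. Francis \cite[\S2]{Francis} uses a stable
splitting of configuration spaces and excision for factorization
homology. Galatius, Kupers, and Randal-Williams \cite[\S13]{GKRW}
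reduce to free algebras and compare with labelled configuration spaces
through a resolution by grids. Heuts and Land \cite[\S2]{HL} treat the
$\infty$-categorical bar construction by a short formal argument, whose
inputs are Dunn additivity, the bar construction of a free associative
algebra, and the stabilization of the category of algebras
\cite[5.1.2.2, 5.2.2.13, 7.3.4.13]{HA}. For chain complexes the result
goes back to Getzler and Jones \cite{GJ} and Fresse \cite{Fresse}.

The proof below needs none of these tools and has no induction on $n$.
It takes only definitions from \cite{BM}, and otherwise uses the basic
formal properties of modules and cell algebras. Its main step is the
following statement, which is stronger than required: there is no
cofibrancy hypothesis, and the conclusion is a genuine homotopy
equivalence.

\begin{thm}\label{free}
Let $Z$ be any $R$-module and $A$ the free $\oC_{n}$-algebra on $Z$,
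augmented by the trivial map $Z\to R$. The natural map
$B^{n}A\to R\vee\Sigma^{n}Z$ is a homotopy equivalence of $R$-modules.
\end{thm}

The part of $B^{n}A$ of degree $m$ in $Z$ is governed by a space of
pairs $(c,t)$, where $c$ is a configuration of $m$ boxes and $t$ lists
their simplicial coordinates. For $m\geq 2$ we shrink the boxes, so that
gaps open between them, and add to $t$ a growing multiple of the gap
lengths. This carries every point to the basepoint.

The splitting by degree comes from \cite[\S7]{BM} and \cite{Fresse}, and
the grid picture from \cite{BM,GKRW}. Pushing configurations out of a
cube goes back to Segal \cite{Segal73}, and shrinking little cubes until
a hyperplane separates them to Dunn \cite{Dunn}. Writing a cell
attachment as a geometric realization is a device of \cite[VII]{EKMM}.
Our contribution is the model of Lemmas~\ref{walls} and~\ref{coords} and
the contraction~\eqref{eqH}.

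\subsection*{Terminology}

We work in one of the categories of spectra of \cite{EKMM} or
\cite{MMSS}, and ``module'' means $R$-module. We write $X^{(s)}$ for the
smash power over $R$ indexed by a finite set or number $s$, and $\ul m$
for $\{1,\dotsc,m\}$. A module is \emph{tidy} if its smash powers
represent its derived smash powers. An \emph{$h$-cofibration} is a map
with the homotopy extension property. A multisimplicial module is
\emph{proper} if in each degree the inclusion of the degenerate part is
an $h$-cofibration.

\subsection*{Outline}

Section~\ref{secbar} recalls the two sides of Theorem~\ref{main} and the
map between them. Section~\ref{seccell} deduces Theorem~\ref{main} from
Theorem~\ref{free}. Section~\ref{secfree}, which is independent of
Section~\ref{seccell}, proves Theorem~\ref{free}.

\section{Indecomposables and the Iterated Bar Construction}\label{secbar}

This section collects the definitions we need from
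\cite[\S\S5--7]{BM}. A \emph{non-unital algebra} is an algebra over the
monad
\[
\bC Z=\bigvee_{m>0}\oC_{n}(m)_{+}\sma_{\Sigma_{m}}Z^{(m)}.
\]
A non-unital algebra $N$ gives an augmented algebra $KN=R\vee N$. The
right adjoint $I$ of $K$ takes the fiber of the augmentation, and its
right derived functor takes the homotopy fiber. The module of
indecomposables $QN$ is the coequalizer of the action $\bC N\to N$ and
the projection $\bC N\to\oC_{n}(1)_{+}\sma N\to N$. In particular
$Q\bC Z=Z$. By definition $\TQ(A)=QN$, where $N$ is a cofibrant
approximation of the homotopy fiber of $A\to R$.

The bar construction of \cite{BM} multiplies along one coordinate of the
cube, using Moore length parameters to make the product associative. In
the partial powers of $BA$ all factors share one list of lengths, so
each iteration adds one list of lengths and one direction to a grid.
The resulting closed form \cite[\S5]{BM} is as follows.

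For $p=(p_{1},\dotsc,p_{n})$, put
$\ul p=\ul p_{1}\times\dotsb\times\ul p_{n}$. We picture $\ul p$ as the
set of \emph{rooms} of a rectangular grid, which has $p_{i}$
\emph{slabs} and $p_{i}+1$ \emph{walls} in direction $i$.

\begin{cons}\label{consbar}
For $J=(J_{1},\dotsc,J_{n})$ with $J_{i}\subset\ul p_{i}$, let $L(J)$ be
the space of \emph{widths} $r^{i}_{j}\geq 0$ ($i\in\ul n$,
$j\in\ul p_{i}$) such that $r^{i}_{j}>0$ for $j\in J_{i}$. For an
augmented algebra $A$, the module $B^{n}_{p}A$ is the quotient of
\[
\bigvee_{J}L(J)_{+}\sma A^{(J_{1}\times\dotsb\times J_{n})}
\]
that identifies, for $J\subset J'$, the two images of
$L(J')_{+}\sma A^{(J_{1}\times\dotsb\times J_{n})}$ given by the
inclusion $L(J')\subset L(J)$ and by the unit of $A$. We call the
factors of $A$ the \emph{labels} of the rooms.

In direction $i$, an inner face removes a wall. It adds the two adjacent
widths, and in each merged room it applies the little cubes operation
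that describes how the labelled parts sit in that room. An outer face
deletes the first or last slab and applies the augmentation to its
labels. A degeneracy inserts an unlabelled slab of width zero. The
geometric realization is $B^{n}A$.
\end{cons}

Take $A=KN$ and expand the smash powers. For $s\subset\ul p$, the
summand $N^{(s)}$ occurs exactly when $J$ contains the tuple $J(s)$ of
projections of $s$. The identifications therefore leave
\begin{equation}\label{eqK}
B^{n}_{p}KN=\bigvee_{s\subset\ul p}L(J(s))_{+}\sma N^{(s)}.
\end{equation}
An outer face is trivial on the summand $s$ if the deleted slab meets
$s$. The degenerate part of each summand is the locus where some width
vanishes, so $B^{n}_{\bullet}KN$ is proper.

The multisimplicial sphere
$S^{n}_{\bullet}=S^{1}_{\bullet}\sma\dotsb\sma S^{1}_{\bullet}$ has
$S^{n}_{p}=\ul p_{+}$. Define
$B^{n}_{p}KN\to R\vee(QN\sma S^{n}_{p})$ by forgetting the widths and
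sending the empty summand to $R$, each singleton summand to the
corresponding copy of $QN$, and all others to the basepoint. This
commutes with faces and degeneracies, because in $QN$ unary operations
act as the identity and binary operations vanish. Its realization is a
natural map
\[
\theta\colon B^{n}KN\to R\vee\Sigma^{n}QN.
\]
For $N=\bC Z$ this is the map of Theorem~\ref{free}.

\section{Reduction to Free Algebras}\label{seccell}

In this section we prove Theorem~\ref{main}, assuming
Theorem~\ref{free}. We use the following standard facts.

\begin{enumerate}
\item[(a)] A map is a weak equivalence if and only if its mapping cone
is weakly contractible. Weakly contractible modules are closed under
wedges, retracts, suspensions, and sequential colimits of
$h$-cofibrations. If $X\to Y$ is an $h$-cofibration and $X$ and $Y/X$
are weakly contractible, so is $Y$. See \cite[I\S6]{EKMM} and
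\cite[\S\S7--8]{MMSS}.
\item[(b)] Smashing with a cofibrant module preserves weak equivalences
\cite[III.3.8]{EKMM}, \cite[12.7]{MMSS}.
\item[(c)] Geometric realization commutes with colimits and smash
products. The thick realization $\|-\|$ preserves degreewise weak
equivalences, and for proper objects it maps to the usual realization by
a weak equivalence. See \cite[X\S\S1--2]{EKMM} and
\cite[App.~A]{Segal74}.
\item[(d)] A cofibrant non-unital algebra is a retract of the colimit of
a sequence $*=N_{0}\to N_{1}\to\dotsb$ in which
$N_{k+1}=N_{k}\amalg_{\bC X}\bC Y$ for a wedge $X\to Y$ of generating
cofibrations \cite[VII\S4]{EKMM}, \cite[\S5]{MMSS}.
\end{enumerate}

Since a disk is the cone on its boundary, the map $X\to Y$ in (d) is the
inclusion of $X$ in the mapping cylinder of a map $X\to X'$ of cofibrant
modules. Sequential colimits, reflexive coequalizers, and realizations
of algebras are formed in modules. In particular, the pushout
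$N\amalg_{\bC X}\bC Y$ is the coequalizer in modules of
\begin{equation}\label{eqpush}
\bC(\bC N\vee X\vee Y)\rightrightarrows\bC(N\vee Y),
\end{equation}
and so it commutes with realization in the variable $Y$.

\begin{defn}
A functor $F$ from non-unital algebras to modules is \emph{analytic} if
it commutes with sequential colimits and geometric realization, and for
each $N$ there are $\Sigma_{k}$-modules $U_{k}$ and an isomorphism
\begin{equation}\label{eqan}
F(N\amalg\bC W)\iso\bigvee_{k\geq 0}U_{k}\sma_{\Sigma_{k}}W^{(k)},
\end{equation}
natural in the module $W$.
\end{defn}

Take $X=*$ and $Y=W$ in~\eqref{eqpush} and expand the smash powers. Both
arrows preserve the degree in $W$, so $N\amalg\bC W$ has the
form~\eqref{eqan}. Its smash powers then have this form as well, and the
action maps are induced by maps of the coefficients $U_{k}$. Now
$B^{n}KN$, $QN$, and $\theta$ are assembled by colimits from smash
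powers of $N$ and action maps. Hence the mapping cone of $\theta$ is an
analytic functor of $N$. So is $N\sma_{R}M$ for a fixed module $M$.

\begin{lem}\label{induct}
Let $F$ be analytic, and suppose that $F(\bC Z)$ is weakly contractible
for every cofibrant module $Z$. Then $F(N)$ is weakly contractible for
every cofibrant non-unital algebra $N$.
\end{lem}

\begin{proof}
Call $N$ \emph{good} if $F(N\amalg\bC Z)$ is weakly contractible for all
cofibrant $Z$. By hypothesis $*$ is good. Suppose that $N$ is good, and
let $N'=N\amalg_{\bC X}\bC Y$ as in (d).

The standard simplicial interval presents the mapping cylinder $Y$ as
the realization of $Y_{q}=X\vee X^{\vee q}\vee X'$. Therefore
$F(N'\amalg\bC Z)$ is the realization of a simplicial module with
\[
G_{q}=F\bigl(N\amalg\bC(X^{\vee q}\vee X'\vee Z)\bigr).
\]
Each $G_{q}$ is weakly contractible because $N$ is good.
By~\eqref{eqan}, $G_{q}$ splits as a wedge according to which of the $q$
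copies of $X$ occur. Let $D_{q}$ be the summand in which they all occur.
Each degeneracy into $G_{q}$ is the inclusion of the summands that omit
one given copy, so the degenerate part of $G_{q}$ is the complement of
$D_{q}$. Thus the $q$-skeleton of $|G_{\bullet}|$ is obtained from the
previous one by attaching $D_{q}\sma\Delta^{q}_{+}$ along
$D_{q}\sma\partial\Delta^{q}_{+}$. As a retract of $G_{q}$, the module
$D_{q}$ is weakly contractible. By (a) so is $|G_{\bullet}|$, and $N'$
is good.

For $Z=*$, the module $F(N)$ is a wedge summand of the $0$-skeleton
$G_{0}$, so $F(N)\to F(N')$ is an $h$-cofibration. For a sequence as in
(d), the $F(N_{k})$ thus form a sequence of $h$-cofibrations between
weakly contractible modules. Apply (a) to the colimit and its retracts.
\end{proof}

\begin{prop}\label{cof}
If $N$ is a cofibrant non-unital algebra, then
$\theta\colon B^{n}KN\to R\vee\Sigma^{n}QN$ is a weak equivalence and
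$KN$ is tidy.
\end{prop}

\begin{proof}
For the first statement, apply Theorem~\ref{free} and Lemma~\ref{induct}
to the mapping cone of $\theta$.

For the second, let $M$ be weakly contractible and $Z$ cofibrant. The
space $\oC_{n}(m)$ is equivariantly homotopy equivalent to a
configuration space \cite[4.8]{May}, hence to a free $\Sigma_{m}$-CW
complex. Up to homotopy equivalence, $\bC Z\sma_{R}M$ is therefore
filtered by $h$-cofibrations whose quotients are wedges of suspensions
of the modules $Z^{(m)}\sma_{R}M$. It is weakly contractible by (a) and
(b). By Lemma~\ref{induct}, $N\sma_{R}M$ is weakly contractible. So
smashing with $N$, or with $KN$, preserves weak equivalences. Replacing
the factors of $(KN)^{(k)}$ by cofibrant approximations one at a time
shows that $KN$ is tidy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A'=A\times_{R}R^{[0,1]}$ be the mapping path algebra of the
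augmentation, augmented by the free endpoint. Then $A\to A'$ is a
homotopy equivalence of modules and $IA'$ is the homotopy fiber of
$A\to R$. Let $N\to IA'$ be a functorial cofibrant approximation, so
that $\TQ(A)=QN$. Since the unit splits the augmentation, we have
natural weak equivalences of augmented algebras
\[
A\longrightarrow A'\longleftarrow KN.
\]
In particular, every $A$ is weakly equivalent to a tidy algebra $KN$
whose bar construction is proper.

Now suppose that $A$ is tidy and $B^{n}_{\bullet}A$ is proper. All three
algebras above are then tidy, so both maps induce weak equivalences on
smash powers. For any augmented algebra $E$, forgetting the widths and
inserting units gives a natural map $B^{n}_{p}E\to E^{(\ul p)}$. It is a
homotopy equivalence, as we see by moving all widths linearly to $1$.
Both maps therefore induce weak equivalences on each $B^{n}_{p}$. By (c)
and Proposition~\ref{cof}, every arrow in
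\begin{multline*}
B^{n}A\longleftarrow\|B^{n}_{\bullet}A\|\longrightarrow
\|B^{n}_{\bullet}A'\|\longleftarrow\|B^{n}_{\bullet}KN\|\\
\longrightarrow B^{n}KN\xrightarrow{\ \theta\ }R\vee\Sigma^{n}QN
\end{multline*}
is a natural weak equivalence.
\end{proof}

\section{The Bar Construction of a Free Algebra}\label{secfree}

In this section we prove Theorem~\ref{free}. We first describe
$B^{n}K\bC Z$ in terms of boxes and walls. We then discard the walls,
put coordinates on what remains, and write down the contraction.

A \emph{box} is a product of $n$ compact intervals of positive length.
For $m>0$, let $\oF(m)$ be the space of tuples $c=(c_{1},\dotsc,c_{m})$
of boxes in $\bR^{n}$ that have pairwise disjoint interiors and whose
centers $z_{1},\dotsc,z_{m}$ sum to zero. We write
$c_{a}=\prod_{i}[x^{i}_{a},y^{i}_{a}]$, and
\[
c_{a}\leq_{i}c_{b}\quad\text{when}\quad y^{i}_{a}\leq x^{i}_{b}.
\]
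This is a closed condition on $c$, and it implies
$z^{i}_{a}<z^{i}_{b}$.

\begin{cons}
Let $\oB_{p}(m)$ be the space, with a disjoint basepoint added, of
triples $(c,f,w)$. Here $c\in\oF(m)$, the function
$f=(f^{1},\dotsc,f^{n})\colon\ul m\to\ul p$ assigns a room to each box,
and $w$ is a system of walls $w^{i}_{0}\leq\dotsb\leq w^{i}_{p_{i}}$ in
$\bR$ ($i\in\ul n$) such that
\[
w^{i}_{f^{i}(a)-1}\leq x^{i}_{a}\quad\text{and}\quad
y^{i}_{a}\leq w^{i}_{f^{i}(a)}\qquad\text{for all $a$ and $i$.}
\]
A face erases a wall and a degeneracy doubles one, with $f$ renumbered
accordingly. Erasing an outer wall gives the basepoint if the adjacent
slab contains a box. The group $\Sigma_{m}$ permutes the boxes.
\end{cons}

Put $N=\bC Z$ in~\eqref{eqK}. The coefficient of $Z^{(m)}$ consists of a
function $f\colon\ul m\to\ul p$, with image $s$, a point of $L(J(s))$,
and for each room $j\in s$ a configuration of little cubes indexed by
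$f^{-1}(j)$. Lay out the grid in $\bR^{n}$ with the given widths,
rescale each configuration into its room, and translate so that the
centers sum to zero. This identifies the coefficient with $\oB_{p}(m)$.
Composition of little cubes is given by the same rescaling, so the faces
of Construction~\ref{consbar} leave the boxes in place and erase walls.
Hence
\begin{equation}\label{eqsplit}
B^{n}K\bC Z\iso B^{n}R\vee
\bigvee_{m>0}|\oB_{\bullet}(m)|\sma_{\Sigma_{m}}Z^{(m)}.
\end{equation}

Let $\oY_{p}(m)$ be the space, again with a disjoint basepoint, of pairs
$(c,f)$ such that
\[
f^{i}(a)<f^{i}(b)\implies c_{a}\leq_{i}c_{b}
\qquad\text{for all $a$, $b$, $i$.}
\]
These spaces form a multisimplicial subspace of
$\oF(m)_{+}\sma(S^{n}_{\bullet})^{\sma m}$.

\begin{lem}\label{walls}
Forgetting the walls gives a based $\Sigma_{m}$-homotopy equivalence
$|\oB_{\bullet}(m)|\to|\oY_{\bullet}(m)|$.
\end{lem}

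\begin{proof}
For $(c,f)\in\oY_{p}(m)$, put
\[
\bar w^{i}_{j}=\max\bigl(\{\min\nolimits_{a}x^{i}_{a}\}\cup
\{y^{i}_{a}\mid f^{i}(a)\leq j\}\bigr).
\]
The condition on $(c,f)$ gives $(c,f,\bar w)\in\oB_{p}(m)$. The position
of each wall depends only on $c$ and on the set of boxes that $f$ places
before that wall. This section is therefore equivariant and commutes
with faces and degeneracies. The conditions on $w$ are convex, so the
linear homotopy from $w$ to $\bar w$ is an equivariant multisimplicial
deformation retraction onto the section.
\end{proof}

Let $T$ be the space of pairs $(c,t)$, with $c\in\oF(m)$ and
$t=(t^{i}_{a})\in\bR^{nm}$, such that
\begin{equation}\label{eqT}
t^{i}_{a}<t^{i}_{b}\implies c_{a}\leq_{i}c_{b}
\qquad\text{for all $a$, $b$, $i$.}
\end{equation}
Let $T_{\infty}\subset T$ be the closed subspace where
$t\notin(0,1)^{nm}$.

\begin{lem}\label{coords}
The space $|\oY_{\bullet}(m)|$ is $\Sigma_{m}$-homeomorphic to
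$T/T_{\infty}$.
\end{lem}

\begin{proof}
Write a point $\tau$ of
$\Delta^{p}=\Delta^{p_{1}}\times\dotsb\times\Delta^{p_{n}}$ as $n$
sequences $0\leq\tau^{i}_{1}\leq\dotsb\leq\tau^{i}_{p_{i}}\leq 1$. Send
$(c,f,\tau)$ to $(c,t)$, where $t^{i}_{a}=\tau^{i}_{f^{i}(a)}$. This is
the restriction of the usual identification
$|(S^{n}_{\bullet})^{\sma m}|\iso[0,1]^{nm}/\partial$, and it defines a
continuous equivariant map to $T/T_{\infty}$.

A point other than the basepoint has a unique representative in which
every $f^{i}$ is surjective and $\tau$ is interior. This representative
is recovered from $(c,t)$ by listing the distinct values among
$t^{i}_{1},\dotsc,t^{i}_{m}$ in order. For it we have
$f^{i}(a)<f^{i}(b)$ exactly when $t^{i}_{a}<t^{i}_{b}$, so the condition
defining $\oY_{p}(m)$ becomes~\eqref{eqT}. The map is thus a bijection.

There are finitely many pairs $p,f$ with every $f^{i}$ surjective. For
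each of them, $\{c\mid(c,f)\in\oY_{p}(m)\}\times\Delta^{p}$ embeds in
$T$ as a closed subspace. These subspaces and $T_{\infty}$ cover $T$,
and the inverse map is continuous on each of them.
\end{proof}

\begin{lem}\label{contract}
For $m\geq 2$, the based space $T/T_{\infty}$ is
$\Sigma_{m}$-equivariantly contractible.
\end{lem}

\begin{proof}
For $c\in\oF(m)$, let $\chi^{i}_{c}$ be the indicator function of
$\bR\smallsetminus\bigcup_{a}[x^{i}_{a},y^{i}_{a}]$, the gaps in the
projection of $c$ to the $i$-th axis. Define
\[
g^{i}_{a}(c)=\int_{0}^{z^{i}_{a}}\chi^{i}_{c}(u)\,du.
\]
Then $g\colon\oF(m)\to\bR^{nm}$ is continuous and equivariant, and
$g^{i}_{a}(c)$ is zero or has the sign of $z^{i}_{a}$. If
$g^{i}_{a}(c)<g^{i}_{b}(c)$, then $z^{i}_{a}<z^{i}_{b}$ and there is a
gap between these two points, so $c_{a}\leq_{i}c_{b}$.

For $0<\lambda\leq 1$, let $c[\lambda]$ be obtained by shrinking each
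box about its center by the factor $\lambda$. Put
\begin{equation}\label{eqH}
H_{\lambda}(c,t)=(c[\lambda],t'),\qquad
t'=t+(\lambda^{-1}-1)\,g(c[\lambda]).
\end{equation}
This is continuous and equivariant, and $H_{1}$ is the identity. There
are three things to check.

\emph{$H_{\lambda}$ preserves $T$.} Suppose that
${t'}^{i}_{a}<{t'}^{i}_{b}$. Then $t^{i}_{a}<t^{i}_{b}$ or
$g^{i}_{a}(c[\lambda])<g^{i}_{b}(c[\lambda])$. In the first case
$c_{a}\leq_{i}c_{b}$, and shrinking preserves this relation. In the
second case $c[\lambda]_{a}\leq_{i}c[\lambda]_{b}$ by the property of
$g$ just noted.

\emph{$H_{\lambda}$ preserves $T_{\infty}$.} Suppose that
$t^{i}_{b}\leq 0$, and choose $a$ with $z^{i}_{a}$ least. Then
$c_{b}\leq_{i}c_{a}$ is false, so $t^{i}_{a}\leq t^{i}_{b}$
by~\eqref{eqT}. The centers sum to zero, so $z^{i}_{a}\leq 0$ and
$g^{i}_{a}(c[\lambda])\leq 0$. Hence ${t'}^{i}_{a}\leq 0$. If instead
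$t^{i}_{b}\geq 1$, choose $a$ with $z^{i}_{a}$ greatest and argue
symmetrically.

\emph{$H_{\lambda}$ reaches the basepoint.} Let $\ell(c)$ be the sum of
all side lengths of the boxes of $c$. Then
\[
|{t'}^{i}_{a}-t^{i}_{a}|\geq
(\lambda^{-1}-1)\bigl(|z^{i}_{a}|-\lambda\,\ell(c)\bigr).
\]
Fix $c_{0}\in\oF(m)$. Its centers are distinct and $m\geq 2$, so some
coordinate $z^{i}_{a}$ of a center is nonzero. For this $a$ and $i$, the
right side is at least $1$ whenever $(c,\lambda)$ is near $(c_{0},0)$.
Then $t$ and $t'$ cannot both lie in $(0,1)^{nm}$, and by the previous
step $H_{\lambda}(c,t)\in T_{\infty}$ for every $t$. Thus the induced
homotopy on $T/T_{\infty}$ extends continuously to $\lambda=0$ as the
constant map to the basepoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Consider $\theta$ on the summands of~\eqref{eqsplit}. The map
$B^{n}R\to R$ is a homotopy equivalence, by scaling all widths to zero.
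For $m=1$, condition~\eqref{eqT} is vacuous, so
$T/T_{\infty}=\oF(1)_{+}\sma S^{n}$ with $\oF(1)\iso(0,\infty)^{n}$
contractible. On this summand $\theta$ forgets the walls and the box,
and by Lemmas~\ref{walls} and~\ref{coords} it is a homotopy equivalence
to $\Sigma^{n}Z$. For $m\geq 2$, the map $\theta$ is trivial and the
summand is contractible by Lemmas~\ref{walls}, \ref{coords},
and~\ref{contract}.
\end{proof}

\begin{rem}
Basterra and Mandell also use a reduced construction $\tilde B^{n}N$
\cite[\S6]{BM}. It consists of the summands of~\eqref{eqK} with $s$
nonempty, where the slabs that miss $s$ are required to have width zero.
This requirement is a convex condition on the walls, and $\bar w$
satisfies it, so Lemma~\ref{walls} and the rest of the proof apply
unchanged. We obtain their non-unital form of the theorem as well: the
map $\tilde B^{n}N\to\Sigma^{n}QN$ is a weak equivalence for every
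cofibrant $N$.
\end{rem}

\end{document}
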